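\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A converse of Rudin's theorem on Riemann sums]{A converse of Rudin's theorem on Riemann sums for sets with bounded steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rudin, along any set of integers of infinite breadth the Riemann sums of some bounded measurable function fail to converge almost everywhere. The converse is proved for the sets in which each element arises from a smaller one through multiplication by boundedly many primes. For these sets, finite breadth gives almost everywhere convergence for every function in $L^p$, $p>1$. A sufficient condition that allows arbitrary steps is also obtained. Both results follow from a dimension-free strong maximal inequality for conditional expectations indexed by a convex geometry. The converse for arbitrary sets is left open.
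\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Jessen (\cite{J}) concerns the Riemann sums
\[R_nf(x):=\frac1n\sum_{j=0}^{n-1}f\Big(x+\frac jn\Big)\]
of a function $f\in L^1(\mathbb R/\mathbb Z)$. It states that if an infinite set $\cn$ of positive integers is a chain for divisibility, then
\begin{equation}\label{conv}
\lim_{n\to\infty,\ n\in\cn}R_nf(x)=\int_0^1f\qquad\text{for almost every }x.
\end{equation}
For other sets, \eqref{conv} may fail even when $f$ is bounded, and Rudin (\cite{R}) found an arithmetic reason for this. Call a finite set of positive integers \emph{independent} if none of its elements divides the least common multiple of the others. Thus $n_1,\dots,n_r$ are independent exactly when there are prime powers $q_1,\dots,q_r$ such that
\begin{equation}\label{indep}
q_i\mid n_j\quad\Longleftrightarrow\quad i=j.
\end{equation}
The \emph{breadth} of $\cn$ is the supremum of the sizes of its independent subsets. Rudin proved that if $\cn$ has infinite breadth, then for each $\epsilon>0$ there is a measurable $f$ with $0\le f\le1$ and $\int f<\epsilon$ such that $\limsup_{n\in\cn}R_nf\ge1/2$ everywhere.

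In the positive direction, Dubins and Pitman (\cite{DP}) introduced the \emph{dimension} of $\cn$. It is the least $d$ for which there are $d$ chains such that each $n\in\cn$ is the least common multiple of one element from each chain. They obtained \eqref{conv} for sets of dimension $d$ and $f\in L(\log L)^{d-1}$. The maximal function is then dominated by $d$ iterations of Jessen's, in the same way as the strong maximal function in $\mathbb R^d$ is dominated by one-dimensional operators.

These two theorems leave the problem of deciding whether finite breadth is sufficient. Iteration cannot decide it, because finite breadth does not imply finite dimension. Indeed, if $p_1<p_2<\cdots$ are the primes, the set
\begin{equation}\label{DPset}
\{p_1p_2\cdots p_k/p_j:\ k\ge2,\ 1\le j\le k\}
\end{equation}
has breadth two, and its dimension is infinite by \cite{DP}. For this set Bugeaud and Weber (\cite{BW}) proved \eqref{conv} under a decay condition on the Fourier coefficients of $f$. Later Karagulyan (\cite{K}) proved it for all $f\in L^p$, $p>1$, and found the optimal Orlicz class, by means of a covering lemma adapted to \eqref{DPset}. We do not know of an earlier general criterion that reaches beyond finite dimension. The survey \cite{RW} gives further background.

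The purpose of this paper is to solve the problem for the following class of sets.

\begin{definition}\label{steps}
A set $\cn$ of positive integers has \emph{steps of length at most $s$} if every $n\in\cn$ with $n>1$ has a proper divisor $n'\in\cn\cup\{1\}$ such that $n/n'$ is a product of at most $s$ primes, counted with multiplicity. If this holds for some $s$, we say that $\cn$ has \emph{bounded steps}.
\end{definition}

Put $\Phi_r(t):=t[\log(e+t)]^r$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $\cn$ be an infinite set of positive integers with bounded steps. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cn$ has finite breadth;
\item[(ii)] \eqref{conv} holds for every bounded measurable $f$;
\item[(iii)] there are $r\ge1$ and $C>0$ such that, for all $f$ and all $\lambda>0$,
\begin{equation}\label{weak}
\Big|\Big\{x:\sup_{n\in\cn}|R_nf(x)|>\lambda\Big\}\Big|\le C\int_0^1\Phi_r\Big(\frac{|f|}\lambda\Big).
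\end{equation}
\end{enumerate}
In that case \eqref{conv} holds for all $f\in L(\log L)^r$, and in particular for all $f\in L^p$, $p>1$. If $\cn$ has breadth $b$ and steps of length at most $s$, one can take $r=(2s-1)b$, with $C$ depending only on $r$.
\end{theorem}

Convergence passes to subsets. By refining its chains, one sees that a set of dimension $d$ is contained in a set of breadth at most $d$ with steps of length one. The set \eqref{DPset} also has steps of length one. Hence Theorem \ref{main} contains the $L^p$ results of both \cite{DP} and \cite{K}, although it does not recover their Orlicz classes. In Corollary \ref{triangular} we also prove convergence, with no restriction on the steps, when $\cn$ excludes a triangular version of the pattern \eqref{indep}. We have not been able to remove the hypothesis on the steps from Theorem \ref{main}, so the problem for arbitrary sets of finite breadth is not settled here.

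Both results come from Theorem \ref{max}, a maximal inequality for conditional expectations on a product of probability spaces. Its constant depends only on the breadth, whereas the constant in the inequalities of Cairoli (\cite{Ca}) and of C\'ordoba and Fefferman (\cite{CF}) grows with the number of parameters. To prove it we lift a characteristic function to a multiparameter analogue of a Hardy martingale (\cite{G}), for which conditional expectations commute with taking powers. Square function estimates for these powers are then iterated in the manner of Moser (\cite{M}). The outcome is a Tauberian estimate that bounds the norm of the maximal operator by a power of its own logarithm.

Section \ref{s2} introduces convex geometries and proves two square function estimates. In Section \ref{s3} we state Theorem \ref{max} and derive from it Corollary \ref{triangular} and Theorem \ref{main}. The last section is devoted to the proof of Theorem \ref{max}. From now on $b\ge1$ is an integer, and $C$, $c$, $C_0,C_1,\dots$ are positive constants that depend only on $b$. The numbered constants are fixed and are at least $1$.

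\section{Square function estimates on convex geometries}\label{s2}

We begin with some notions from abstract convexity; see \cite{EJ} for the general theory. A \emph{convex geometry} on a finite set $I$ is a family $\cc$ of subsets of $I$, called \emph{convex}, with the following properties. It contains $\emptyset$ and $I$, it is closed under intersections, and for each convex $J\ne I$ there is $t\notin J$ such that $J\cup\{t\}$ is convex. For $J\in\cc$ we put
\[\partial J:=\{t\in J:J\setminus\{t\}\in\cc\},\qquad J^\circ:=J\setminus\partial J.\]
The points of $\partial J$ are the \emph{extreme points} of $J$. We assume throughout that $\cc$ has \emph{breadth at most $b$}, which means that $\#\partial J\le b$ for all $J\in\cc$. The letters $J,K,U$ denote convex sets, and $\langle T\rangle$ is the least convex set containing $T\subset I$. We shall use three facts.
\begin{enumerate}
\item[(C1)] If $P\subset\partial J$, then $J\setminus P$ is convex. If $K\subset J$, then $K\cap\partial J\subset\partial K$.
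\item[(C2)] If $J\subset U$, there is a \emph{path} from $J$ to $U$, that is, a sequence of convex sets $J=U_0\subset\dots\subset U_m=U$ in which each $U_l\setminus U_{l-1}$ is a single point $t_l$.
\item[(C3)] $K\subset J$ if and only if $\partial K\subset J$. Consequently, $\langle T\rangle=K$ if and only if $\partial K\subset T\subset K$.
\end{enumerate}
The first follows by taking intersections, and the second by intersecting with $U$ a path from $J$ to $I$. For the third, suppose that $K\not\subset J$, and let $U_l$ be the first set containing $K$ on a path from $J$ to $I$. Then $t_l\in\partial K\setminus J$ by (C1).

Let $(\Omega,\mu)$ be a product of probability spaces indexed by $I$. For $T\subset I$, let $\cf_T$ be the $\sigma$-algebra generated by the coordinates in $T$, and let $\E_T$ be the corresponding conditional expectation. Define
\begin{equation}\label{DK}
D_K:=\E_K\prod_{t\in\partial K}(\mathrm{Id}-\E_{I\setminus\{t\}})=\sum_{P\subset\partial K}(-1)^{\#P}\E_{K\setminus P}.
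\end{equation}
By (C3), $D_K$ is the sum of the Hoeffding projections $\E_T\prod_{t\in T}(\mathrm{Id}-\E_{I\setminus\{t\}})$ over all $T$ with $\langle T\rangle=K$. Hence the $D_K$ are mutually orthogonal projections, and $\E_J=\sum_{K\subset J}D_K$.

In the rest of this section, $\Omega$ is either the cube $\{-1,1\}^I$ or the torus $\T^I$, with the uniform measure, where $\T\subset\mathbb C$ is the unit circle. A bounded function $F$ has \emph{order $k$} if, for every $K$,
\[D_KF(z)=\sum_{\alpha\in\{0,\dots,k\}^I,\ \supp\alpha=\partial K}a_\alpha(z)\,z^\alpha\]
with $\cf_{K^\circ}$-measurable coefficients $a_\alpha$. On the cube we allow only $k=1$, and there every function has order $1$. The index $\alpha$ determines $K$, which we denote by $K_\alpha$. Thus $F=\sum_\alpha a_\alpha z^\alpha$, and the terms of this sum are orthogonal.

For $\beta\in\{0,\dots,k\}^I$, write $\alpha\succeq\beta$ if $\alpha=\beta$ on $\supp\beta$, and set
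\[F^\beta:=\sum_{\alpha\succeq\beta}a_\alpha z^{\alpha-\beta}.\]
This function does not depend on the variables in $\supp\beta$. Our two square functions are given by
\[(SF)^2:=\sum_\alpha|a_\alpha|^2=\sum_K\E_{K^\circ}|D_KF|^2,\qquad (HF)^2:=\sum_\beta|F^\beta|^2 .\]
Each $\alpha$ satisfies $\alpha\succeq\beta$ for at most $2^b$ indices $\beta$, one of which is $\beta=0$. Therefore
\begin{equation}\label{L2}
|F|\le HF,\qquad\|SF\|_2=\|F\|_2,\qquad\|HF\|_2^2\le2^b\|F\|_2^2.
\end{equation}
If $\supp\beta\subset U$, then (C3) gives
\[F_U^\beta:=\E_UF^\beta=\sum_{\alpha\succeq\beta,\ K_\alpha\subset U}a_\alpha z^{\alpha-\beta}.\]
Suppose also that $t\notin U$ and that $U'=U\cup\{t\}$ is convex. By (C1), $t$ is extreme in every convex subset of $U'$ that contains it. Hence
\begin{equation}\label{incr}
F_{U'}^\beta-F_U^\beta=\sum_{j=1}^kz_t^j\,F_{U'}^{\beta+je_t},
\end{equation}
where $e_t$ is the unit vector, and the coefficients $F_{U'}^{\beta+je_t}$ are $\cf_U$-measurable. In the same way,
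\begin{equation}\label{poly}
\E_JF=\sum_{\supp\gamma\subset\partial J}z^\gamma\,F^\gamma_{J^\circ\cup\,\supp\gamma}
\end{equation}
is a polynomial in the variables $z_t$, $t\in\partial J$, with $\cf_{J^\circ}$-measurable coefficients. We write $N_JF$ for the maximum of $|\E_JF|$ over these variables. It is an $\cf_{J^\circ}$-measurable function.

We need two facts about ordinary martingales. The first is a form of an inequality of Pinelis (\cite{Pin}), and the second is a ratio inequality of the kind introduced in \cite{FGSS}.

\begin{lemma}\label{mart}
Let $X=\sum_{l=1}^m\xi_l$ be a sum of martingale differences for a filtration $(\cg_l)_{l\ge0}$, with values in a finite-dimensional Hilbert space. Suppose that $\|\xi_l\|\le\sigma_l$, where $\sigma_l$ is bounded and $\cg_{l-1}$-measurable, and let $V=\sum_l\sigma_l^2$. Then
\begin{enumerate}
\item[(a)] $\mu(\|X\|\ge a,\ V\le v\mid\cg_0)\le2e^{-a^2/(2v)}$ for all $a,v>0$;
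\item[(b)] $\E(\|X\|^2-C_0\Lambda V)_+\le C_0e^{-\Lambda}\,\E V$ for all $\Lambda\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_l$ and $V_l$ be the partial sums. The Hessian of $\psi(x)=\cosh(\lambda\|x\|)$ is at most $\lambda^2\psi(x)$ times the identity. Thus $y(u)=\psi(X_{l-1}+u\xi_l)$ satisfies $y''\le\lambda^2\sigma_l^2y$, and so
\[y(1)\le y(0)\cosh(\lambda\sigma_l)+y'(0)\frac{\sinh(\lambda\sigma_l)}{\lambda\sigma_l}.\]
The last term has conditional mean zero. It follows that $\psi(X_l)e^{-\lambda^2V_l/2}$ is a supermartingale, and Chebyshev's inequality with $\lambda=a/v$ gives (a).

For $j\in\mathbb Z$, let $X^{(j)}$ be the sum of the $\xi_l$ with $4^{j-1}<V_l\le4^j$. We apply (a) conditionally on each of the events $\{V_{l-1}\le4^{j-1}<V_l\}\in\cg_{l-1}$ and obtain
\[\mu(\|X^{(j)}\|^2>2u4^j)\le2e^{-u}\mu(V>4^{j-1}),\qquad u>0.\]
Hence $Z_{j,i}:=(\|X^{(j)}\|^2-2(\Lambda+i)4^j)_+$ has mean at most $4^{j+1}e^{-\Lambda-i}\mu(V>4^{j-1})$. On the set $\{4^{h-1}<V\le4^h\}$, the Cauchy--Schwarz inequality yields
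\[\|X\|^2\le2\sum_{i\ge0}2^i\|X^{(h-i)}\|^2\le C\Lambda V+2\sum_{j\in\mathbb Z}\sum_{i\ge0}2^iZ_{j,i}.\]
The double sum has mean at most $Ce^{-\Lambda}\E V$, which proves (b).
\end{proof}

Our first estimate says that $HF$ is unlikely to be small where a conditional expectation of $F$ is large. Its proof iterates a vector-valued exponential inequality, as in Pipher's extension (\cite{Pip}) of the Chang--Wilson--Wolff theorem (\cite{CWW}).

\begin{proposition}\label{small}
If $F$ has order $k$, then for all $J\in\cc$, $a>0$ and $r\ge1$,
\[(N_JF)^r\,\mu(HF\le a\mid\cf_{J^\circ})\le(C_1k^{2b}r^{b/2}a)^r.\]
\end{proposition}

\begin{proof}
Fix $U$ and an index $\gamma$ with $\supp\gamma\subset U$. For $\Lambda\ge1$, set $y_i=2a(8k\Lambda)^{(b-i)/2}$. We claim that
\begin{equation}\label{claim}
\mu(HF\le a\mid\cf_U)\le2(b+1)e^{-\Lambda}\qquad\text{on }\{|F_U^\gamma|\ge y_0\}.
\end{equation}
Take a path $(U_l)$ from $U$ to $I$. Let $\mathcal B_i$ be the set of indices $\beta$ that agree with $\gamma$ on $U$ and have exactly $i$ nonzero entries outside $U$. Let $l(\beta)$ be the least $l$ with $\supp\beta\subset U_l$. Consider the $\ell^2$-valued functions
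\[X_i=(F^\beta)_{\beta\in\mathcal B_i},\qquad Y_i=\big(F^\beta_{U_{l(\beta)}}\big)_{\beta\in\mathcal B_i}.\]
Then $Y_0=F_U^\gamma$, $Y_{b+1}=0$ and $\|X_i\|\le HF$.

The vector $X_i-Y_i$ is a sum of martingale differences $\xi_l$ for the filtration $(\cf_{U_l})$. The $\beta$-th component of $\xi_l$ is $F^\beta_{U_l}-F^\beta_{U_{l-1}}$ if $l>l(\beta)$, and is zero otherwise. By \eqref{incr},
\[\|\xi_l\|^2\le\sigma_l^2:=k\sum_{\beta\in\mathcal B_{i+1},\ l(\beta)=l}|F_{U_l}^\beta|^2.\]
Here $\sigma_l$ is $\cf_{U_{l-1}}$-measurable, and $V=\sum_l\sigma_l^2=k\|Y_{i+1}\|^2$.

Suppose that $\|Y_0\|\ge y_0$ and $HF\le a$. There is an $i$ with $0\le i\le b$ such that $\|Y_i\|\ge y_i$ and $\|Y_{i+1}\|<y_{i+1}$. For this $i$ we have $\|X_i-Y_i\|\ge y_i/2$ and $V\le y_i^2/(8\Lambda)$. By Lemma \ref{mart}(a), each of these $b+1$ possibilities has conditional probability at most $2e^{-\Lambda}$. This proves \eqref{claim}.

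Using \eqref{claim} for $\Lambda=1,2,\dots$, together with the bound $(\Lambda+1)^{rb/2}e^{-\Lambda}\le(Cr)^{rb/2}$, we find that
\[|F_U^\gamma|^r\,\mu(HF\le a\mid\cf_U)\le(C(kr)^{b/2}a)^r.\]
We apply this to each coefficient in \eqref{poly} and then take $\E_{J^\circ}$. There are at most $(k+1)^b$ coefficients, all of them $\cf_{J^\circ}$-measurable, so the proposition follows.
\end{proof}

The second estimate compares the two square functions.

\begin{proposition}\label{ratio}
If $F$ has order $k$, then for all $\Lambda\ge1$,
\[\E\big((HF)^2-C_2(k\Lambda)^b(SF)^2\big)_+\le C_2k^be^{-\Lambda}\|F\|_2^2.\]
\end{proposition}

\begin{proof}
For $\supp\beta\subset U$, let $s_U^\beta$ be the sum of $|a_\alpha|^2$ over the $\alpha\succeq\beta$ with $K_\alpha\subset U$. Then $\E s_U^\beta=\|F_U^\beta\|_2^2$. Put $Q=2C_0k\Lambda$. We show by induction on $d=b-\#\supp\beta$ that
\begin{equation}\label{ind}
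\E\big(|F_U^\beta|^2-Q^ds_U^\beta\big)_+\le d\,Q^de^{-\Lambda}\,\E s_U^\beta.
\end{equation}
If $d=0$, then $F_U^\beta$ has at most one term and \eqref{ind} is trivial.

Let $d\ge1$, and take a path from $U_0=\langle\supp\beta\rangle$ to $U$. By (C3), the only index that can occur in $F_{U_0}^\beta$ is $\alpha=\beta$, so $|F_{U_0}^\beta|^2=s_{U_0}^\beta$. Writing $\beta_{l,j}=\beta+je_{t_l}$, we have as in \eqref{incr}
\[F_U^\beta=F_{U_0}^\beta+X,\qquad X=\sum_{l,j}z_{t_l}^jF_{U_l}^{\beta_{l,j}},\qquad s_U^\beta=s_{U_0}^\beta+\sum_{l,j}s_{U_l}^{\beta_{l,j}}.\]
Lemma \ref{mart} applies to $X$ with $V=k\sum_{l,j}|F_{U_l}^{\beta_{l,j}}|^2$, and $\E V\le k\,\E s_U^\beta$. Since $Q\ge2$,
\[|F_U^\beta|^2-Q^ds_U^\beta\le2(|X|^2-C_0\Lambda V)+Q\sum_{l,j}\Big(|F_{U_l}^{\beta_{l,j}}|^2-Q^{d-1}s_{U_l}^{\beta_{l,j}}\Big).\]
Lemma \ref{mart}(b) and the induction hypothesis now give \eqref{ind}.

Summing \eqref{ind} over $\beta$ with $U=I$, we obtain
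\[\E\big((HF)^2-2^bQ^b(SF)^2\big)_+\le b\,2^bQ^be^{-\Lambda}\|F\|_2^2.\]
To finish, we replace $\Lambda$ by $2\Lambda$ and use $\Lambda^be^{-\Lambda}\le C$.
\end{proof}

\section{A maximal inequality for general product spaces and proof of Theorem \ref{main}}\label{s3}

Given a convex geometry $\cc$ on $I$ and a product of probability spaces indexed by $I$, we define
\[Mf:=\max_{J\in\cc}|\E_Jf|.\]
When the factors are finite, $\E_Jf$ is an average of $f$ over a rectangle, so $M$ is a strong maximal operator with a restricted set of shapes.

\begin{theorem}\label{max}
Let $\cc$ be a convex geometry of breadth at most $b$ on a finite set $I$, and let $(\Omega,\mu)$ be any product of probability spaces indexed by $I$. Then, for all integrable $f$ and all $\lambda>0$,
\begin{equation}\label{maxineq}
\mu(Mf>\lambda)\le C\int_\Omega\Phi_b\Big(\frac{|f|}\lambda\Big)\,d\mu,
\end{equation}
where $C$ depends only on $b$.
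\end{theorem}

We pass to Riemann sums through a version of the correspondence with rectangles in \cite[Theorem 4]{K}. Given a positive integer $N$, let $I_N$ be the set of prime powers $q>1$ that divide $N$. For $n\mid N$ put
\[J_n:=\{q\in I_N:q\nmid n\}.\]
The map $n\mapsto J_n$ turns least common multiples into intersections.

\begin{corollary}\label{transfer}
Let $\cn$ be a set of divisors of $N$. Suppose that all the sets $J_n$, $n\in\cn$, belong to a convex geometry on $I_N$ of breadth at most $b$. Then \eqref{weak} holds with $r=b$ and a constant that depends only on $b$.
\end{corollary}

\begin{proof}
If $q\in I_N$ is a power of the prime $p$, let $\omega_q$ be uniformly distributed on $\{0,\dots,p-1\}$. On the product of these spaces define $g(\omega)=\sum_q\omega_q/q\in\mathbb R/\mathbb Z$. For $n\mid N$, the sum $\sum_{q\mid n}\omega_q/q$ is uniformly distributed on the subgroup of order $n$. Hence the function $f_x(\omega)=f(x+g(\omega))$ satisfies
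\[\E_{J_n}f_x(\omega)=R_nf(x+g(\omega)).\]
We apply Theorem \ref{max} to $f_x$ and integrate in $x$.
\end{proof}

\begin{remark}\label{dense}
For an infinite set $\cn$, it suffices to prove \eqref{weak} uniformly for its finite subsets. Moreover, \eqref{weak} implies \eqref{conv} for all $f\in L(\log L)^r$. Indeed, \eqref{conv} is clear for continuous $g$, and for each $\lambda>0$ such a $g$ can be chosen with $\int\Phi_r(|f-g|/\lambda)$ arbitrarily small.
\end{remark}

Our first application places no restriction on the steps.

\begin{corollary}\label{triangular}
Let $\cn$ be an infinite set of positive integers, and let $\prec$ be any linear order on the prime powers. Suppose that there are no $n_1,\dots,n_{b+1}\in\cn$ and prime powers $q_1\prec\dots\prec q_{b+1}$ such that
\begin{equation}\label{tri}
q_j\mid n_j\ \text{ for all }j,\qquad q_i\nmid n_j\ \text{ for all }i<j.
\end{equation}
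Then \eqref{weak} holds with $r=b$, and \eqref{conv} holds for all $f\in L(\log L)^b$.
\end{corollary}

\begin{proof}
Let $\cn_0\subset\cn$ be finite, with least common multiple $N$. Let $\cc$ consist of the sets $U\subset I_N$ with the following property: for each $q\in I_N\setminus U$, some $n\in\cn_0$ is divisible by $q$ and by no $q'\in U$ with $q'\prec q$.

This family contains $\emptyset$, $I_N$ and all the $J_n$ with $n\in\cn_0$, and it is closed under intersections. The property is preserved when we add to $U$ the $\prec$-largest element of $I_N\setminus U$. So $\cc$ is a convex geometry. If $q_1\prec\dots\prec q_m$ are the extreme points of $U$, then the property of the sets $U\setminus\{q_j\}$ provides $n_1,\dots,n_m$ as in \eqref{tri}. Hence $m\le b$, and we conclude by Corollary \ref{transfer} and Remark \ref{dense}.
\end{proof}

\begin{remark}
Here are two examples, both with the usual order. First, let $\cn$ consist of the products $p_1\cdots p_k$ with at most $h$ factors omitted. In \eqref{tri}, the primes $q_1,\dots,q_b$ would all be omitted from $n_{b+1}$, so the corollary applies with $b=h+1$. The case $h=1$ contains \eqref{DPset}.

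Second, split the primes into consecutive blocks and identify each block with a finite projective plane of any order. Let $\cn$ consist of the products of all the primes in the first $k$ blocks, $k\ge1$, with one line of the $k$-th block omitted. The corollary applies with $b=3$. Indeed, in \eqref{tri} both $n_3$ and $n_4$ would omit the line through $q_1$ and $q_2$, so $q_3$ could not divide $n_3$ without dividing $n_4$.
\end{remark}

We now deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Rudin's theorem shows that (ii) implies (i). By Remark \ref{dense}, (iii) implies (ii) and the convergence in $L(\log L)^r$. It remains to prove \eqref{weak} with $r=(2s-1)b$ when $\cn$ has breadth $b$ and steps of length at most $s$.

For each $n\in\cn$ with $n>1$, choose $n'$ as in Definition \ref{steps} and a chain from $n'$ to $n$ with prime ratios. Let $\cn^+$ be the union of these chains. It contains $1$ and $\cn$, and it has steps of length one. Moreover, every $m\in\cn^+$ with $m>1$ divides some $n\in\cn$ for which $n/m$ is a product of at most $s-1$ primes.

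We claim that $\cn^+$ has breadth at most $r$. Let $m_1,\dots,m_h\in\cn^+$ be independent, with prime powers $q_1,\dots,q_h$ as in \eqref{indep}, and choose multiples $n_j\in\cn$ of $m_j$ as above. At most $s-1$ prime powers divide $n_j$ but not $m_j$. Hence $q_i\mid n_j$ for at most $s-1$ indices $i\ne j$. Join two distinct indices $i$ and $j$ if $q_i\mid n_j$ or $q_j\mid n_i$. Every subgraph of the resulting graph has average degree at most $2s-2$, so the graph has a proper coloring with $2s-1$ colors. The $n_j$ of a single color satisfy \eqref{indep}, so there are at most $b$ of them. Thus $h\le r$.

Fix $X\ge1$. Let $\mathcal L$ be the set of least common multiples of subsets of $\cn^+\cap[1,X]$, and let $N=\max\mathcal L$. The family $\cc=\{J_n:n\in\mathcal L\}$ contains $\emptyset=J_N$ and $I_N=J_1$, and it is closed under intersections. Let $n\in\mathcal L$, $n>1$, and write $n$ as a least common multiple of elements of $\cn^+\cap[1,X]$. Reduce these elements to $1$ within $\cn^+$, removing one prime from one of them at a time. At each move the least common multiple is unchanged or is divided by a prime. Therefore $n/p\in\mathcal L$ for some prime $p$, and $J_{n/p}$ is $J_n$ with one point added. So $\cc$ is a convex geometry.

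Finally, let $q\in\partial J_n$. Then $J_n\setminus\{q\}=J_{n^*}$ for some $n^*\in\mathcal L$, and some $m_q\in\cn^+$ satisfies $q\mid m_q$ and $m_q\mid n^*$. No other point of $J_n$ divides $m_q$. The integers $m_q$, $q\in\partial J_n$, are therefore independent, and $\#\partial J_n\le r$. We apply Corollary \ref{transfer}, with $r$ in place of $b$, and let $X\to\infty$.
\end{proof}

\section{Proof of the maximal inequality}\label{s4}

The main case of Theorem \ref{max} is that of the cube $\{-1,1\}^I$. Fix $\cc$, and let $A$ be the least constant such that
\[\|Mf\|_2^2\le A\|f\|_2^2\]
for all functions on the cube. Clearly $1\le A\le\#\cc$. We shall prove that $A\le C[\log(2A)]^b$. We first need a John--Nirenberg inequality with constants that depend on $A$. The relevant condition is an analogue of the Carleson condition over open sets in \cite{Ch}.

\begin{definition}
A function $\rho$ on the cube is a \emph{Carleson sum} if $\rho=\sum_{J\in\cc}h_J$, where each $h_J\ge0$ is $\cf_J$-measurable and
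\[\sum_J\int_{O_J}h_J\,d\mu\le\mu\Big(\bigcup_JO_J\Big)\]
for every choice of sets $O_J\in\cf_J$.
\end{definition}

\begin{lemma}\label{JN}
On the cube, the following statements hold.
\begin{enumerate}
\item[(a)] If $|f|\le1$, then $(Sf)^2$ is a Carleson sum.
\item[(b)] If $\rho$ is a Carleson sum, then for all $u>0$,
\[\mu(\rho>u)\le\frac Cu\exp\big(-c(u/A)^{1/b}\big)\,\E\rho.\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the cube, $|D_Kf|$ is $\cf_{K^\circ}$-measurable and $(Sf)^2=\sum_K|D_Kf|^2$. We assign the term $|D_Kf|^2$ to the convex set $K^\circ$. Fix sets $O_J\in\cf_J$, with union $O$. By \eqref{DK}, the values of $D_Kf$ on $O_{K^\circ}$ depend only on the values of $f$ on that set. Hence
\[\sum_K\int_{O_{K^\circ}}|D_Kf|^2\,d\mu\le\sum_K\|D_K(f\chi_O)\|_2^2=\|f\chi_O\|_2^2,\]
which proves (a).

Now let $\rho=\sum h_J$ be a Carleson sum. Testing the definition on the level sets of the functions $\E_J\rho$ gives $\sum_J\int h_J(\E_J\rho)^2\le\|M\rho\|_2^2$. By the Cauchy--Schwarz inequality,
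\[\|\rho\|_2^2=\sum_J\int h_J\,\E_J\rho\,d\mu\le(\E\rho)^{1/2}\|M\rho\|_2,\]
and so
\begin{equation}\label{rho2}
\|\rho\|_2^2\le A\,\E\rho.
\end{equation}
With $O_J$ and $O$ as before, put $Q_J=\{\E_J\chi_O=1\}\subset O$ and $\tilde\rho=\sum_Jh_J\chi_{Q_J}$. This is a Carleson sum with $\E\tilde\rho\le\mu(O)$. The operator $D_K$ annihilates the $\cf_J$-measurable functions unless $K\subset J$, and in that case $O_{K^\circ}\subset Q_J$. Thus $D_K\rho=D_K\tilde\rho$ on $O_{K^\circ}$, and \eqref{rho2} yields
\[\sum_K\int_{O_{K^\circ}}|D_K\rho|^2\,d\mu\le\|\tilde\rho\|_2^2\le A\mu(O).\]
So $(S\rho)^2/A$ is again a Carleson sum, and its mean is at most $\E\rho$.

Let $\tau(u)$ be the supremum of $\mu(\rho>u)/\E\rho$ over all nonzero Carleson sums. Then $\tau(u)\le1/u$, which settles (b) for $u<4C_2A$. For $u\ge4C_2A$, put $\Lambda=(u/(4C_2A))^{1/b}$. At a point where $\rho>u$ and $(S\rho)^2/A\le2u$, we have
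\[(H\rho)^2-C_2\Lambda^b(S\rho)^2\ge u^2/2.\]
Proposition \ref{ratio} and \eqref{rho2} therefore give
\[\tau(u)\le\tau(2u)+\frac{2C_2A}{u^2}e^{-\Lambda}\le\tau(2u)+\frac{e^{-\Lambda}}{2u}.\]
Iterating this inequality, we obtain $\tau(u)\le e^{-\Lambda}/u$, which proves (b).
\end{proof}

We turn to the torus, where functions of order $1$ can be raised to powers. In what follows $\nu:=2^b$, and $F^k$ with an integer $k$ is an ordinary power.

\begin{lemma}\label{powers}
Let $F$ have order $1$ on $\T^I$. Then $F^k$ has order $k$ for every $k\ge1$, and $\E_J(F^k)=(\E_JF)^k$ for all $J\in\cc$. Moreover, for $m\ge\nu$,
\begin{equation}\label{chain}
S(F^m)^2\le Cm^{2\nu}\sum_K\sum_{j=1}^{\nu-1}(N_KF)^{2(m-j)}\,\E_{K^\circ}|D_K(F^j)|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{poly}, $(\E_JF)^k$ is a polynomial of degree at most $k$ in each $z_t$, $t\in\partial J$, with $\cf_{J^\circ}$-measurable coefficients. Integrating such a polynomial in $z_t$ amounts to setting $z_t=0$. Hence
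\[\E_{J\setminus\{t\}}\big[(\E_JF)^k\big]=(\E_{J\setminus\{t\}}F)^k,\qquad t\in\partial J.\]
Descending from $I$ along a path, we get $\E_J(F^k)=(\E_JF)^k$. It follows that $D_K(F^k)$ consists of the monomials of $(\E_KF)^k$ that contain every $z_t$ with $t\in\partial K$. So $F^k$ has order $k$.

Fix $K$ and a point of $\T^I$, and put $u_P=\E_{K\setminus P}F$ for $P\subset\partial K$. Then $|u_P|\le N_KF$, and
\begin{equation}\label{alt}
D_K(F^j)=\sum_{P\subset\partial K}(-1)^{\#P}u_P^j,\qquad j\ge1.
\end{equation}
List the numbers $u_P$ as $v_0,\dots,v_{\nu-1}$, adding zeros if necessary. By Newton's interpolation formula, $u^m$ agrees at these points with the polynomial
\[\sum_{i=0}^{\nu-1}g_i\,(u-v_0)\cdots(u-v_{i-1}),\]
where $g_i$ is the sum of the $\binom mi$ monomials of degree $m-i$ in $v_0,\dots,v_i$. The coefficient of $u^j$ in this polynomial is at most $Cm^\nu(N_KF)^{m-j}$ in modulus. If $K\ne\emptyset$, then $\partial K\neq\emptyset$, and the constant term cancels in the alternating sum over $P$. Thus \eqref{alt} gives
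\[|D_K(F^m)|\le Cm^\nu\sum_{j=1}^{\nu-1}(N_KF)^{m-j}|D_K(F^j)|.\]
For $K=\emptyset$ the same bound follows from the term $j=1$. We square, apply $\E_{K^\circ}$ and sum over $K$ to obtain \eqref{chain}.
\end{proof}

The next proposition is the main step. The moments of $F$ may be exponentially large in $L$, while the conclusion loses only a power of $L$.

\begin{proposition}\label{moser}
Let $F$ have order $1$ on $\T^I$, and let $L\ge\nu$ be an integer such that
\begin{equation}\label{moments}
\E|F|^{2j}\le e^{j(j+L)}\|F\|_2^2\qquad\text{for all integers }j\ge1.
\end{equation}
Then $\E(MF-C_3)_+\le CL^b\|F\|_2^2$.
\end{proposition}

\begin{proof}
Put $\eta=\|F\|_2^2$, which we may assume to be positive. It is enough to prove that
\begin{equation}\label{goal}
\mu(MF>C_3)\le CL^b\eta.
\end{equation}
Indeed, $F/u$ also satisfies \eqref{moments} when $u\ge1$. So \eqref{goal} gives $\mu(MF>C_3u)\le CL^b\eta/u^2$, and we integrate in $u$.

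Let $k_0=1$ and $k_i=2^{i-1}L$ for $i\ge1$. Starting from $\theta_0=L^{-b/2}$, we shall choose numbers $\theta_i\ge1$, $i\ge1$, such that the sets
\[B_i:=\{H(F^{k_i})\le\theta_i^{k_i}\}\]
satisfy
\begin{equation}\label{loss}
\mu(B_i\setminus B_{i+1})\le2\eta/k_{i+1}.
\end{equation}
Suppose that $\theta_i$ has been chosen. Write $k=k_i$ and $m=k_{i+1}$, and set
\[\vartheta=\theta_i\big(C_1k^{2b}(2m/k)^{b/2}\big)^{1/k}.\]
For $i=0$ we have $\vartheta=2^{b/2}C_1$, so $\vartheta\ge1$ in all cases. By Lemma \ref{powers}, $N_K(F^k)=(N_KF)^k$. For $1\le j<\nu$, we apply Proposition \ref{small} to $F^k$ with $a=\theta_i^k$ and $r=2(m-j)/k$, noting that $1\le r\le2m/k$. This gives
\[(N_KF)^{2(m-j)}\mu(B_i\mid\cf_{K^\circ})\le\vartheta^{2(m-j)}\le\vartheta^{2m}.\]
We integrate \eqref{chain} over $B_i$. Since the terms indexed by $K$ are $\cf_{K^\circ}$-measurable, we obtain from \eqref{moments}
\[\int_{B_i}S(F^m)^2\,d\mu\le Cm^{2\nu}\vartheta^{2m}\sum_{j=1}^{\nu-1}\|F^j\|_2^2\le Cm^{2\nu}e^{2\nu L}\vartheta^{2m}\eta.\]
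Hence, outside a set of measure at most $\eta/m$,
\begin{equation}\label{Sbound}
S(F^m)^2\le Cm^{2\nu+1}e^{2\nu L}\vartheta^{2m}\qquad\text{on }B_i.
\end{equation}
Next, $\|F^m\|_2^2\le e^{2m^2}\eta$ because $m\ge L$. We apply Proposition \ref{ratio} to $F^m$ with $\Lambda=Cm^2$, where $C$ is so large that the right-hand side there is at most $\eta/m$. Outside another set of measure at most $\eta/m$, we then have
\begin{equation}\label{Hbound}
H(F^m)^2\le Cm^{3b}S(F^m)^2+1.
\end{equation}
By \eqref{Sbound} and \eqref{Hbound}, condition \eqref{loss} holds with
\[\theta_{i+1}=\big(Cm^{2\nu+3b+1}e^{2\nu L}\big)^{1/(2m)}\vartheta.\]

With this choice $\theta_1\le C$, and for $i\ge1$,
\[0\le\log\frac{\theta_{i+1}}{\theta_i}\le C\,\frac{L+\log k_i}{k_i}\le Ci2^{-i}.\]
Thus all the $\theta_i$ are bounded by a constant $C_3$ that depends only on $b$. Let $B=\bigcap_iB_i$. By \eqref{L2}, the complement of $B_0$ has measure at most $2^bL^b\eta$. Together with \eqref{loss}, this shows that the complement of $B$ has measure at most $CL^b\eta$. Finally, Proposition \ref{small} with $r=1$ gives
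\[\int_B(N_JF)^{k_i}\,d\mu\le C_1k_i^{2b}C_3^{k_i}\]
for every $J$ and $i$. Taking $k_i$-th roots and letting $i\to\infty$, we find that $MF\le C_3$ almost everywhere on $B$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
We first show that $A\le C$. Let $E$ be a subset of the cube, and expand $f=\chi_E$ as $\sum_\alpha a_\alpha x^\alpha$. For $z\in\T^I$, define $x=x(z)$ by $x_t=\operatorname{sign}\operatorname{Re}z_t$. Then $x$ is uniformly distributed on the cube. Given $x$, the variables $z_t$ are independent, with means $2x_t/\pi$. Define
\[F(z):=4C_3\sum_\alpha\Big(\frac\pi2\Big)^{\#\supp\alpha}a_\alpha(x(z))\,z^\alpha.\]
This function has order $1$ on $\T^I$, and
\begin{equation}\label{lift}
\E[\,\E_JF\mid x\,]=4C_3\,\E_Jf(x),\qquad Sf(x)\le SF(z)\le C\,Sf(x).
\end{equation}
In particular, $\mu(E)\le\|F\|_2^2\le C\mu(E)$.

For $u\ge C$, we use Proposition \ref{ratio} with $\Lambda=cu^{1/b}$ and then both parts of Lemma \ref{JN}. We obtain
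\[\mu(|F|>u)\le\mu\big((Sf)^2>u\big)+Ce^{-cu^{1/b}}\mu(E)\le C\exp\big(-c(u/A)^{1/b}\big)\mu(E).\]
On the set $\{|F|\le C\}$ we use $|F|^{2j}\le C^{2j-2}|F|^2$. Integration then gives
\[\E|F|^{2j}\le(CAj^b)^{2j}\|F\|_2^2,\qquad j\ge1.\]
Since $2b\log j\le j+C$, condition \eqref{moments} holds with an integer $L$ such that $\nu\le L\le C\log(2A)$. By \eqref{lift},
\[4C_3\,Mf(x)\le C_3+\E[(MF-C_3)_+\mid x].\]
Proposition \ref{moser} therefore yields the Tauberian estimate
\begin{equation}\label{taub}
\mu(M\chi_E>1/2)\le C[\log(2A)]^b\mu(E).
\end{equation}

Now let $g$ be any function on the cube, and let $E=\{Hg>\lambda/(2C_1)\}$. Where $|\E_Jg|>\lambda$, Proposition \ref{small} with $k=r=1$ shows that $\E_{J^\circ}\chi_E>1/2$. As $J^\circ$ is convex, \eqref{taub} gives
\[\mu(Mg>\lambda)\le C[\log(2A)]^b\,\mu\big(Hg>\lambda/(2C_1)\big).\]
We multiply by $\lambda$, integrate and use \eqref{L2}. The result is $A\le C[\log(2A)]^b$. Since $A$ is finite, it follows that $A\le C$.

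Next we prove \eqref{maxineq} on the cube, by duality with an exponential estimate as in \cite{CF}. We may assume that $f\ge0$ and $\lambda=1$. Partition $G=\{Mf>1\}$ into sets $G_J\subset\{\E_Jf>1\}$, and put $\rho=\sum_J\E_J\chi_{G_J}$. The $G_J$ are disjoint, so $\rho$ is a Carleson sum, and
\[\E\rho=\mu(G)\le\sum_J\int_{G_J}\E_Jf\,d\mu=\int\rho f\,d\mu.\]
For $\kappa\ge1$, considering separately the cases $\rho\le\kappa[\log(e+f)]^b$ and $\rho>\kappa[\log(e+f)]^b$, we see that
\[\rho f\le\kappa\,\Phi_b(f)+\rho\exp\big((\rho/\kappa)^{1/b}\big)\chi_{\{\rho>\kappa\}}.\]
By Lemma \ref{JN}(b) and the bound $A\le C$, the last term has integral at most $\mu(G)/2$ when $\kappa$ is large enough in terms of $b$. Hence $\mu(G)\le2\kappa\int\Phi_b(f)\,d\mu$.

It remains to pass to general factors. Given $m\ge1$, let $\cc'$ be the family of subsets of $I\times\{1,\dots,m\}$ of the form
\[\{(t,i):t\in J,\ i\le\ell_t\},\]
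where $J\in\cc$, $1\le\ell_t\le m$, and $\ell_t=m$ for $t\in J^\circ$. By (C1), $\cc'$ is closed under intersections. A proper member can be enlarged by one point: we increase some $\ell_t<m$ if there is one, and otherwise we add $(t,1)$, where $t\notin J$ and $J\cup\{t\}\in\cc$. The extreme points of the set above are the points $(t,\ell_t)$ with $t\in\partial J$. So $\cc'$ is a convex geometry of breadth at most $b$, and it contains all the sets $J\times\{1,\dots,m\}$ with $J\in\cc$.

Applying the case of the cube to $\cc'$, we obtain \eqref{maxineq} for $\cc$ when every factor is $\{-1,1\}^m$. This covers all finite factors with dyadic rational weights, and hence, by a limiting argument, all finite factors. For arbitrary factors, we approximate $f$ in $L^1$ by its conditional expectations $f_i$ with respect to products of finite partitions. Then $Mf_i\to Mf$ in $L^1$ because $\cc$ is finite, and $\int\Phi_b(|f_i|/\lambda)\le\int\Phi_b(|f|/\lambda)$ by Jensen's inequality. Letting $i\to\infty$ gives \eqref{maxineq}.
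\end{proof}

\end{document}
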